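\documentclass[12pt]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Relative Noether inequality via the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the relative Noether inequality of Yuan and Zhang \cite{YZ2}. The inequality bounds the number of sections of a nef line bundle on a fibered surface in terms of its self-intersection number and its degree on the fibers.

The proof is a single induction on the number of sections. It rests on Clifford's theorem and the Hodge index theorem, and it is valid in every characteristic. It also improves the inequality in the exceptional hyperelliptic case, where it gives the optimal coefficient.

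\subsection{The inequality and a refinement}

Fix an algebraically closed field $k$. As in \cite{YZ2}, a \textit{surface fibration of genus $g$} is a flat morphism $f:X\to Y$ from a smooth projective surface to a smooth projective curve over $k$, whose general fiber $F$ is integral of arithmetic genus $g$. The curve $F$ may be singular. For $g\ge 2$, it is \textit{hyperelliptic} if it is a double cover of $\mathbb P^1$. Line bundles are written additively, and $A\le B$ means $h^0(B-A)>0$.

The result to be proved is \cite[Theorem 1.1]{YZ2}.

\begin{theorem}[Yuan--Zhang]\label{main}
Consider a surface fibration $f:X\to Y$ of genus $g\ge 2$ with general fiber $F$. Every nef line bundle $L$ on $X$ whose fiber degree $d=LF$ lies in the range $2\le d\le 2g-2$ satisfies
$$
h^0(L)\le \Big(\frac14+\frac{2+\varepsilon}{4d}\Big)L^2+\frac{d+2-\varepsilon}{2},
$$
where $\varepsilon$ equals $1$ when $d$ is odd, $F$ is hyperelliptic and $L|_F\le K_F$, and equals $0$ in all other cases.
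\end{theorem}

In particular, $h^0(\omega_f)\le \frac{g}{4g-4}\,\omega_f^2+g$ whenever the relative dualizing sheaf $\omega_f$ is nef.

The induction is carried out on a sharper statement, in which hyperelliptic curves play no special role. For a general fiber $F$, put
$$
r=h^0(L|_F),\qquad
s=\begin{cases}
r-1 & \text{if $L|_F$ is globally generated},\\
r & \text{otherwise}.
\end{cases}
$$

\begin{theorem}\label{refined}
With $f$ as above, every nef line bundle $L$ on $X$ with $1\le d=LF\le 2g-2$ satisfies
$$
h^0(L)\le \frac{d^2+d+2s}{4d^2}\,L^2+r.
$$
\end{theorem}

Under the hypotheses of Theorem \ref{main}, Clifford's theorem turns this into
\begin{equation}\label{optimal}
h^0(L)\le \Big(\frac14+\frac1{2d}+\frac{\varepsilon}{4d^2}\Big)L^2+\frac{d+2-\varepsilon}{2}.
\end{equation}
This is Theorem \ref{main} with $\varepsilon/(4d)$ lowered to $\varepsilon/(4d^2)$. Section \ref{sharpness} shows that equality in \eqref{optimal} occurs for all $g$ and $d$, with $L^2$ arbitrarily large.

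\subsection{Idea of the proof: removing one fiber}

Write $\Phi(L)=\frac{LF+2}{4LF}\,L^2$. For $\varepsilon=0$, Theorem \ref{main} says exactly that $h^0(L)\le\Phi(L+F)$. If $M$ is the movable part of $|L-F|$, one would like to argue that
$$
h^0(L)-h^0(L|_F)\ \le\ h^0(M)\ \le\ \Phi(M+F)\ \le\ \Phi(L).
$$
The middle step is the induction hypothesis. The last step asks that $\Phi$ be monotone, and the Hodge index theorem gives this when $MF>0$, unless the fiber degree drops by exactly one. The number $s$ in Theorem \ref{refined} is there to absorb that drop, so that one computation covers every $M$ with $MF>0$.

The proof in \cite{YZ2}, modeled on the arithmetic argument of \cite{YZ1}, is organized differently. It builds a filtration of $L$ from successive nef thresholds, bounds $h^0(L)$ by a sum over the filtration, and proves two separate lower bounds for $L^2$. These estimates are then combined case by case, according to whether $F$ is hyperelliptic, which terms of the filtration are special, and the parity of $d$. The hyperelliptic case needs a further lemma on special linear systems without base points. The same filtration is used in later work such as \cite[\S 3]{Zh}. Xiao's proof of the related slope inequality \cite{Xi}, extended to positive characteristic in \cite{SSZ}, also combines two lower bounds for a self-intersection number, obtained there from the Harder--Narasimhan filtration. In the proof below, the thresholds, the sums and the lemma on hyperelliptic curves are not needed. Hyperellipticity appears only after the induction, to identify $\varepsilon$.

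Several ingredients are borrowed. Subtracting fibers, passing to the movable part and applying Clifford's theorem on a fiber is the basic move of \cite{YZ2}. The strict drop of $h^0$ on the fiber below a globally generated bundle, which motivates the definition of $s$, is used by Zhang \cite[Remark 3.2 and Theorem 3.4]{Zh}; it parallels the strict growth of ranks in \cite{Xi}. Applying the Hodge index theorem to a combination of divisors of fiber degree zero is a classical device; see for instance \cite{Sz}. To our knowledge, the new points are the use of this device to carry the bound through an induction, and the statement of Theorem \ref{refined}.

\section{Proof of the inequality}

We recall the two classical theorems, prove Theorem \ref{refined}, and then deduce Theorem \ref{main}.

\subsection{Two classical theorems}

An integral fiber of $f$ is a Gorenstein curve, since it lies on a smooth surface. So the following form of Clifford's theorem applies to it.

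\begin{theorem}[Clifford]\label{clifford}
Let $A$ be a line bundle on an integral projective Gorenstein curve $C$ of arithmetic genus $g\ge2$, with $0\le\deg A\le 2g-2$. Then
$$
2h^0(A)\le \deg A+2.
$$
If $2h^0(A)>\deg A$, then $A\le K_C$. If $2h^0(A)=\deg A+2$ and $0<\deg A<2g-2$, then $C$ is hyperelliptic.
\end{theorem}

When $h^0(A)$ and $h^1(A)$ are both nonzero, this is \cite[Theorem A]{EKS} (see also \cite[Theorem 1.3]{Li}) together with Serre duality. When one of them vanishes, Riemann--Roch gives $2h^0(A)\le\deg A$.

The Hodge index theorem \cite[V.1.9 and V.1.9.1]{Ha} states that the intersection form on real divisor classes modulo numerical equivalence is nondegenerate with exactly one positive eigenvalue. The class of $F$ is nonzero and $F^2=0$, so $DF=0$ implies $D^2\le0$.

\begin{lemma}\label{hodge}
Let $N\le L$ be line bundles on $X$ with $L$ nef. If $d=LF$ and $e=NF$ are positive, then
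$$
\frac{N^2}{e}\le \frac{2d-e}{d^2}\,L^2.
$$
\end{lemma}

\begin{proof}
Since $(eL-dN)F=0$, we have $(eL-dN)^2\le0$, that is, $d^2N^2\le 2de\,LN-e^2L^2$. Moreover $LN\le L^2$, because $L$ is nef and $L-N$ is effective.
\end{proof}

\subsection{Proof of Theorem \ref{refined}}\label{induction}

Let $B\subset X$ be the closed set where $f^*f_*L\to L$ is not surjective. By generic base change, $r$ is the rank of $f_*L$, and $L$ is globally generated on a general fiber if and only if $f(B)\ne Y$. Thus $r$ and $s$ do not depend on the general fiber used to compute them.

We use induction on $h^0(L)$. As $L^2\ge0$, we may assume $h^0(L)>r$. Fix a general fiber $F$. It is not a fixed component of $|L|$, so restriction to $F$ gives
\begin{equation}\label{restriction}
0<h^0(L)-h^0(L-F)\le r.
\end{equation}
In particular $|L-F|$ is nonempty. Let $M$ be its movable part and $Z$ its fixed part, and put
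$$
e=MF,\qquad \delta=ZF=d-e\ge0.
$$
The system $|M|$ has at most finitely many base points, so $M$ is nef. Also $h^0(M)=h^0(L-F)<h^0(L)$. By \eqref{restriction}, it suffices to prove
\begin{equation}\label{goal}
h^0(M)\le\frac{d^2+d+2s}{4d^2}\,L^2.
\end{equation}

\medskip
\noindent\textit{The case $e=0$.}
A line bundle of degree zero on $F$ has $h^0\le1$, so each subtraction of $F$ from $M$ lowers $h^0$ by at most one. Hence $L\ge M+F\ge h^0(M)F$, and intersecting with $L$ gives $h^0(M)\le L^2/d$. Now $r\ge1$ by \eqref{restriction}, and $r\ge2$ if $L|_F$ is globally generated, as $d>0$. So $s\ge1$, and \eqref{goal} follows from $4d\le d^2+d+2$, which holds for every integer $d$.

\medskip
\noindent\textit{The case $e>0$.}
Choose a second fiber $G$, general with respect to $L$, $M$ and $Z$. Then $M|_G$ is globally generated. Put
$$
t=h^0(M|_G)-1,\qquad \rho=e+1+\frac{2t}{e}.
$$
Clifford's theorem gives $2t\le e$. Since $\rho-2t-2=(e-1)(1-2t/e)$, it follows that
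$$
2t+2\le\rho\le e+2.
$$
Apply the induction hypothesis to $M$, then the lower bound on $\rho$, and then Lemma \ref{hodge} with $N=M+F$:
$$
h^0(M)\ \le\ \frac{\rho}{4e}M^2+t+1\ \le\ \frac{\rho}{4e}(M+F)^2\ \le\ \frac{\rho\,(e+2\delta)}{4d^2}\,L^2.
$$
The upper bound on $\rho$ gives
$$
\rho e+2\delta\rho\ \le\ (e^2+e+2t)+2\delta(e+2)\ =\ d^2+d+2t+\delta(3-\delta).
$$
It remains to see that $2t+\delta(3-\delta)\le 2s$. If $\delta=0$, then $M|_G\cong L|_G$, so $t=s$. If $\delta>0$, then $H^0(M|_G)$ is a space of sections of $L|_G$ vanishing on the nonempty set $Z\cap G$. Hence $t+1\le s$ by the definition of $s$, while $\delta(3-\delta)\le2$ because $\delta$ is an integer. This proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{refined}, inequality \eqref{optimal} and hence Theorem \ref{main} will follow from
$$
2r\le d+2-\varepsilon\qquad\text{and}\qquad 2s\le d+\varepsilon.
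$$
The first is Clifford's inequality, since $d$ is odd when $\varepsilon=1$.

For the second, we may assume $2s\ge d+1$. By Theorem \ref{clifford}, $L|_F$ is then not globally generated, and $L|_F\le K_F$. So $s=r$, and the set $B$ of \S\ref{induction} contains an integral curve $D$ with $DF>0$. We have $f_*(L-D)=f_*L$, so the line bundle $A=(L-D)|_F$ has $h^0(A)=s$ and $0\le\deg A\le d-1$. Clifford's inequality for $A$ gives
$$
d+1\le 2s\le\deg A+2\le d+1,
$$
and equality holds throughout. Thus $d$ is odd, and $F$ is hyperelliptic because $0<d-1<2g-2$. Therefore $\varepsilon=1$ and $2s=d+\varepsilon$. \qed

\section{Sharpness}\label{sharpness}

The standard double covers of Hirzebruch surfaces show that \eqref{optimal} cannot be improved. This section is not needed for the proofs above.

Take $k=\mathbb C$, and fix $g\ge2$, $2\le d\le 2g-2$ and $m\ge1$. On the Hirzebruch surface $\mathbb F_{2m}$, let $\Gamma$ be a fiber and $\Delta$ the section with $\Delta^2=-2m$. A general curve $R\in|(2g+1)(\Delta+2m\Gamma)|$ is smooth and disjoint from $\Delta$, and the class of $\Delta+R$ is divisible by two. The double cover $\pi:X\to\mathbb F_{2m}$ branched along $\Delta+R$ is therefore a smooth surface, fibered over $\mathbb P^1$ in hyperelliptic curves of genus $g$.

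Write $\pi^*\Delta=2E$ and put $L=d(E+mF)$. Since $2L=d\,\pi^*(\Delta+2m\Gamma)$, the line bundle $L$ is nef, with $LF=d$ and $L^2=md^2$. The curve $E$ meets $F$ in a Weierstrass point, so $L|_F\le K_F$, and $\varepsilon=1$ exactly when $d$ is odd. With $q=(d-\varepsilon)/2$ we have $L\ge\pi^*(q\Delta+md\,\Gamma)$. Hence
$$
h^0(L)\ \ge\ \sum_{j=0}^{q}\big(m(d-2j)+1\big)\ =\ \frac{d^2+2d+\varepsilon}{4}\,m+\frac{d+2-\varepsilon}{2}.
$$
This is the right-hand side of \eqref{optimal}, so equality holds there for every $m$.

\end{document}
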